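\documentclass[12pt]{iopart}

\begin{document}

\title{Convergence of the Riccati--Pad\'{e} method for symmetric two--barrier potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the Riccati--Pad\'{e} method converges to the simple bound states and Siegert resonances of symmetric short--range potentials, and we obtain the leading term of its error. For a family of rational two--barrier potentials the proof applies to the original Hankel determinants. After a change of expansion variable, and for generic values of the parameters, it applies to potentials that are analytic and decay in a sector, including the Gaussian double barriers. The error is a stretched exponential of the determinant dimension, and no method based only on the same Taylor coefficients can improve the exponent for this class of potentials. The customary error estimate is too optimistic for these roots, and we give an asymptotically exact one.
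\end{abstract}

\section{Introduction}

Some years ago Fern\'{a}ndez\cite{F11} calculated the shape resonances of two Gaussian double barriers by means of the Riccati--Pad\'{e} method (RPM)\cite{FMT89,F95}. He expanded the logarithmic derivative of the wavefunction about the origin, built Hankel determinants $H_D^d(\epsilon)$ of dimension $D$ from the coefficients, and followed their roots as $D$ increased. He found up to about twenty stable digits and estimated the error from the roots of consecutive determinants. The boundary conditions appear nowhere in that calculation, and the convergence was observed rather than proved.

Later Fern\'{a}ndez and Garcia\cite{FG16} found two kinds of convergent sequences for one of those barriers. Type $a$ agrees with complex scaling at angles below $\pi/4$, which yields the Siegert resonances, whereas type $b$ corresponds to larger angles. Their tables show that the first resonance in table 3 of \cite{F11}, with real part $1.42097094571$, is of type $b$. The type $a$ value is $1.42097095105$ in the same units. Stable digits therefore do not tell us which boundary--value problem has been solved.

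The RPM gives upper and lower bounds for some anharmonic oscillators\cite{FMT89}, and Abbasbandy and Bervillier\cite{AB11} interpreted it as the removal of a movable pole to infinity. Garcia\cite{G23} studied its rate of convergence numerically for exponential potentials. Bervillier \textit{et al}\cite{BBG08,B09} proposed a different power--series method based on a conformal map of a sector, which we borrow below. Individual resonances have also been enclosed rigorously by other techniques\cite{B14}. However, we know of no proof that Hankel roots converge to the Siegert resonances of a decaying potential that is not exactly solvable.

Our aim is to give such a proof, valid for all large $D$ and every fixed $d$, together with the leading term of the error. The method may be summarized as follows. At an eigenvalue the Hankel matrix is equivalent to a well--conditioned one, of the kind studied by Magnus\cite{M87}. A small change of the energy introduces an incoming wave, which perturbs that matrix by an amplified term of approximately rank one and makes it singular.

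In section \ref{sec:Siegert} we specify the potentials and the Siegert states. In section \ref{sec:RPM} we introduce the determinants and a weight function associated with them. Sections \ref{sec:wave} and \ref{sec:root} contain the estimate of the incoming wave and the location of the root. In section \ref{sec:results} we state the result, discuss its consequences and prove that the exponent is optimal. Section \ref{sec:conclusions} collects the conclusions and the points that remain open.

\section{The Siegert states}
\label{sec:Siegert}

We consider the dimensionless equation
\begin{equation}
-\frac12\varphi''(x)+v(x)\varphi(x)=\epsilon\varphi(x),\qquad \epsilon=-\frac{\kappa^2}{2},
\label{eq:S}
\end{equation}
where $v$ is real and even and the energy is measured from the threshold. Given $\alpha\geq1$ we define
\begin{equation}
\xi=\sqrt{1+x^2},\qquad \beta=\frac{\pi}{2\alpha},\qquad S=\{\xi:\ |\arg\xi|<\beta\}.
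\end{equation}
The origin is the interior point $\xi=1$ of $S$, and $x=\xi+O(1/\xi)$ for large $|\xi|$. We treat two cases.

In \textit{case I} we take $\alpha=1$ and
\begin{equation}
v(x)=\frac{v_0x^2-J}{(1+x^2)^2},\qquad v_0+J>0.
\label{eq:rat}
\end{equation}
For $v_0>0$ and $J\geq0$ this is a well between two barriers.

In \textit{case II} the potential is any function of $\xi$ that is analytic in $S$, continuous in its closure $\bar S$, and $O(|\xi|^{-\gamma})$ there for some $\gamma>1$. Up to an additive constant both models of \cite{F11} have the form
\begin{equation}
v(x)=(v_0x^2-J)e^{-\lambda x^2},\qquad\lambda>0,
\label{eq:gauss}
\end{equation}
which belongs to case II for every $\alpha>2$.

Throughout, $K$ and $c$ are positive constants, independent of $D$, that may change from one formula to the next. Suppose that $\kappa\neq0$ and
\begin{equation}
|\arg\kappa|<\frac{\pi}{2}+\beta,\qquad \sigma=-\frac{\arg\kappa}{\alpha+1}.
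\label{eq:wedge}
\end{equation}
Then $|\sigma|<\beta$ and $\arg(\kappa e^{i\sigma})=-\alpha\sigma$ lies in $(-\pi/2,\pi/2)$. For large $|\xi|$ the substitution $\varphi=(\xi/x)^{1/2}e^{-\kappa\xi}Y(\xi)$ turns (\ref{eq:S}) into $Y_{\xi\xi}-2\kappa Y_\xi=UY$ with $U=O(|\xi|^{-1-c})$. We solve
\begin{equation}
Y(\xi)=1+\frac{1}{2\kappa}\int_\xi^{\infty}\left[1-e^{-2\kappa(\xi'-\xi)}\right]U(\xi')Y(\xi')\,d\xi'
\end{equation}
along the half--lines $\xi'=\xi+\tau e^{i\sigma}$, $\tau\geq0$. They remain in $\bar S$, the bracket is bounded on them, and $|\xi'|\geq c(|\xi|+\tau)$. Iteration therefore yields a solution $y$ of (\ref{eq:S}), analytic in $\kappa$, such that
\begin{equation}
y=e^{-\kappa\xi}[1+O(|\xi|^{-c})],\qquad y'=-\kappa e^{-\kappa\xi}[1+O(|\xi|^{-c})],
\label{eq:Jost}
\end{equation}
uniformly in $\bar S$ and locally uniformly in $\kappa$.

We call $\epsilon_*$ an eigenvalue when $y$ is even ($s=0$) or odd ($s=1$), and we then write $y=\varphi_*$. Bound states have $\kappa>0$. Resonances have $\kappa=-ik$ with $-\beta<\arg k<0$, and (\ref{eq:Jost}) is then the outgoing--wave condition of Siegert\cite{S39}. From now on $\kappa$ belongs to $\epsilon_*$. We assume that the eigenvalue is simple, which means that
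\begin{equation}
\mathcal{N}=\int_0^\infty\varphi_*^2\,dx\neq0,
\end{equation}
where the path ends along $\arg\xi=\sigma$. Bound states are always simple. An asterisk indicates that a quantity is evaluated at $\epsilon_*$.

\section{The Riccati--Pad\'{e} method (RPM)}
\label{sec:RPM}

For arbitrary $\epsilon$ let $\varphi=x^s\chi(z)$, $z=x^2$, be the solution of parity $s$, with $\chi(0)=\chi_*(0)$. The function $\chi$ is analytic for $\xi\in S$ and satisfies
\begin{equation}
4z\chi_{zz}+(4s+2)\chi_z=2(v-\epsilon)\chi.
\label{eq:chi}
\end{equation}
The regularized logarithmic derivative $f=s/x-\varphi'/\varphi$ obeys
\begin{equation}
f'+\frac{2s}{x}f-f^2+2(v-\epsilon)=0.
\label{eq:Ric}
\end{equation}
We write $f=xF$, so that $F=-2\chi_z/\chi=\sum_jf_jz^j$. If $v=\sum_jV_jz^j$ then
\begin{equation}
(2j+2s+1)f_j=\sum_{i=0}^{j-1}f_if_{j-1-i}+2\epsilon\delta_{j0}-2V_j.
\end{equation}
We now re--expand with a constant $C$,
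\begin{equation}
F+\frac{C}{\xi}=\sum_{j=0}^\infty g_j(\epsilon)\zeta^j,\qquad \zeta=\xi^{2\alpha}-1=(1+x^2)^\alpha-1,
\end{equation}
and form the polynomials
\begin{equation}
H_D^d(\epsilon)=\det\left[g_{i+j+d+1}(\epsilon)\right]_{i,j=0}^{D-1},\qquad d\geq0.
\label{eq:H}
\end{equation}
They involve only $V_0,\ldots,V_{2D+d-1}$. In case I we set $C=0$, so that $g_j=f_j$ and (\ref{eq:H}) is exactly the determinant of \cite{F11}.

Subscripts $\pm$ will denote values at $\xi=re^{\pm i\beta}$. In case II we impose two conditions:
\begin{enumerate}
\item[(a)] $\chi_*$ has no zeros on the boundary of $S$.
\item[(b)] $C$ does not lie on the curve $r\mapsto -r(F_{*-}-F_{*+})/(2i\sin\beta)$, $0\leq r\leq\infty$.
\end{enumerate}
Since $F_*\sim\kappa/\xi$ at infinity, this curve joins $0$ to $-\kappa$. It is compact, and it has zero area because it is continuously differentiable for $0<r<\infty$. Thus (b) holds for almost every $C$, and for every $C$ of large enough modulus. For an entire potential such as (\ref{eq:gauss}) and $\alpha>1$, condition (a) fails for at most countably many choices of the length unit. Indeed, $\chi_*$ has countably many zeros, and different units give disjoint boundaries in the original variable.

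It is convenient to introduce
\begin{equation}
w=-\frac1\zeta,\qquad t=e^{-\theta}=\frac{\xi^\alpha-1}{\xi^\alpha+1},\qquad 1-2w=\cosh\theta.
\end{equation}
The variable $t$ maps $S$ onto the unit disc\cite{BBG08}, and $w$ maps it onto the complement of $[0,1]$. The sides of $S$ become the upper and lower edges of that segment, with $r^{2\alpha}=(1-w)/w$.

In order to keep poles away from the segment we define
\begin{equation}
G_0=\sum_{j=0}^\infty g_{j+d}\zeta^j,\qquad G=\frac{G_0}{1+\mu G_0}.
\end{equation}
We choose $\mu\neq0$ so that $-1/\mu$ is not a boundary value of $G_{0*}$, a critical value of it, or its value at $\zeta=0$. This excludes a set of zero area. Note that the $G_0(\zeta)$ series has the generating function
\[
\frac{G_0(\zeta)-G_0(\zeta')}{\zeta-\zeta'}=\sum_{i,j}g_{i+j+d+1}\zeta^i\zeta'^j.
\]
The divided difference of $G$ is this one divided by $[1+\mu G_0(\zeta)][1+\mu G_0(\zeta')]$, which amounts to a triangular congruence. Hence, up to a factor that does not vanish near $\epsilon_*$, $H_D^d$ is the determinant of the bilinear form
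\begin{equation}
B(P,Q)=\frac{1}{2\pi i}\oint G\,P(w)Q(w)\,dw
\label{eq:B}
\end{equation}
on the polynomials of degree less than $D$. The contour is a large counterclockwise circle. The parameter $\mu$ is only a device of the proof.

We next show that the jump of $G_*$ has the form
\begin{equation}
\frac{G_{*-}-G_{*+}}{2\pi i}=w^a(1-w)^bh(w),\qquad a=d+\frac{1}{2\alpha},
\label{eq:weight}
\end{equation}
where $b>0$ and $h$ is continuous and has no zeros on $[0,1]$. We also show that, near every finite boundary point of $S$, $G$ is jointly continuous in $\xi$ and $\epsilon$ and analytic in $\epsilon$ for $\epsilon$ close to $\epsilon_*$. The latter property is clear away from the vertex $\xi=0$. Both arguments start from
\begin{equation}
G_--G_+=\zeta^{-d}\,\frac{F_--F_++2iC\sin\beta/r}{(1+\mu G_{0-})(1+\mu G_{0+})}.
\label{eq:jump}
\end{equation}
When $r\to\infty$ we have $F_*\sim\kappa/\xi$ and $G_{0*}\to0$, which gives the exponent $a$ and
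\begin{equation}
h(0)=(-1)^d\,\frac{(\kappa+C)\sin\beta}{\pi}\neq0.
\label{eq:h0}
\end{equation}

In case II the numerator of (\ref{eq:jump}) does not vanish because of (b). By (a), $\xi G_0\to(-1)^dC\neq0$ at the vertex, uniformly in $\epsilon$. Therefore $G\to1/\mu$ there, and the jump is asymptotic to a nonzero multiple of $r$. This proves both assertions, with $b=1/(2\alpha)$.

In case I the potential is single valued in $z$, so that $\chi_{*+}$ and $\chi_{*-}$ solve the same equation (\ref{eq:chi}) for $z<-1$. Their Wronskian $W$ is a constant multiple of $|z|^{-s-1/2}$. The constant is not zero, because $F_{*+}\neq F_{*-}$ for large $r$. The function $\Xi=\chi_*(1+\mu G_{0*})$ has no zeros on the sides of $S$, and (\ref{eq:jump}) becomes
\begin{equation}
G_{*-}-G_{*+}=\frac{2z^{-d}W}{\Xi_+\Xi_-}\neq0.
\end{equation}
The point $z=-1$ is a regular singularity with exponents $1/2\pm\nu$, where $\nu^2=1/4+(v_0+J)/2>1/4$. The coefficient of $(1+z)^{1/2-\nu}$ in $\chi_*$ is not zero, since otherwise $\chi_{*+}$ and $\chi_{*-}$ would be proportional. The Frobenius solutions are analytic in $\epsilon$, so that $G\to1/\mu$ uniformly in $\epsilon$. Moreover, $\Xi$ is asymptotic to a nonzero multiple of $(1+z)^{-1/2-\nu}$. Both assertions follow, with $b=2\nu+1$.

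In either case $G_*$ is finite on the boundary and vanishes at infinity. It thus has a finite number $m$ of poles in $S$, all of them simple.

\section{The incoming wave}
\label{sec:wave}

For positive $n$ we define
\begin{eqnarray}
&&\xi_n=\left(\frac{2\alpha n}{|\kappa|}\right)^{1/(\alpha+1)}e^{i\sigma},\qquad \Phi_n=2\left(1+\frac1\alpha\right)\kappa\xi_n,\nonumber\\
&&\Lambda_n=\frac{2(\kappa+C)\sin\beta}{\mathcal{N}}\sqrt{\frac{2\pi\Phi_n}{\alpha}}\;e^{-\Phi_n}.
\label{eq:Lambda}
\end{eqnarray}
In this section and the next one $n=D-m$ and $\ell=\mathrm{Re}(\kappa\xi_n)$, which is a positive multiple of $n^{1/(\alpha+1)}$. Since $\Phi_D-\Phi_n\to0$ we have $\Lambda_D/\Lambda_n\to1$. We fix $R>1$ and restrict $\delta=\epsilon-\epsilon_*$ to the disc $|\delta|\leq R|\Lambda_D|$. Because $\mathrm{Re}\,\Phi_n=2\ell+2\ell/\alpha$,
\begin{equation}
n^Ke^{2\ell}\,\delta\to0\qquad\mbox{for every }K.
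\label{eq:small}
\end{equation}
All the estimates below are uniform in this disc. We compare $G$ and $G_*$ in the convex region
\begin{equation}
S_n=\{\xi\in S:\ |\xi|<n,\ \mathrm{Re}(\kappa\xi)<\ell\}.
\end{equation}

Choose $r_0$ so large that $|\mu G_{0*}|\leq1/2$ and $|\varphi_*e^{\kappa\xi}-1|\leq1/2$ for $|\xi|\geq r_0$. In $|\xi|<r_0$ the function $G$ has exactly $m$ simple poles. Their positions $w_i$ and their nonzero residues $A_i$ in the variable $w$ are analytic in $\epsilon$. On the boundary of this part of $S$ we have $G-G_*=O(\delta)$, by the Cauchy estimate in $\epsilon$.

For $|\xi|\geq r_0$ let $\Delta=f-f_*$. Equation (\ref{eq:Ric}) gives $(\varphi_*^2\Delta)'=(2\delta+\Delta^2)\varphi_*^2$. We integrate along the radial segment from $\xi_0=r_0\xi/|\xi|$ to $\xi$:
\begin{equation}
\Delta(\xi)=\frac{1}{\varphi_*^2}\left[\left.\varphi_*^2\Delta\right|_{\xi_0}+\int_{\xi_0}^{\xi}(2\delta+\Delta^2)\varphi_*^2\,dx\right].
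\label{eq:Delta}
\end{equation}
The identity $\varphi\varphi_*\Delta=2\delta\int_0^x\varphi\varphi_*\,dx$ shows that the initial term is $2\delta\int_0^{x(\xi_0)}\varphi_*^2\,dx+O(\delta^2)$.

Let $E=1+|e^{2\kappa\xi}|$, which is monotonic along the segment. The terms of (\ref{eq:Delta}) other than the one containing $\Delta^2$ are bounded by $K_0|\delta\xi|E$ for a fixed $K_0$. As long as $|\Delta|\leq2K_0|\delta\xi|E$ along the segment, the remaining term is at most $K|\delta|^2|\xi|^3E^2$. This is $o(|\delta\xi|E)$ in $\bar S_n$ because of (\ref{eq:small}). By continuity the bound on $\Delta$ therefore holds along the whole segment. When $\xi/\xi_n\to1$ the bracket in (\ref{eq:Delta}) is $2\delta\mathcal{N}[1+o(1)]$.

Since $G_0-G_{0*}=\zeta^{-d}\Delta/x+O(\delta)$, the function $G$ has no further poles in $S_n$. On the boundary $\Gamma$ of $S_n$ we obtain
\begin{equation}
|G-G_*|\leq K|\delta|e^{2\ell},
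\label{eq:crude}
\end{equation}
and, more precisely,
\begin{equation}
G-G_*=2\delta\mathcal{N}\xi^{-2\alpha a}e^{2\kappa\xi}[1+o(1)]\qquad\mbox{when }\xi/\xi_n\to1.
\label{eq:fine}
\end{equation}
Finally, we deform the circle in (\ref{eq:B}) onto $\Gamma$, oriented counterclockwise in the $w$ plane:
\begin{equation}
B(P,Q)=\sum_{i=1}^mA_iP(w_i)Q(w_i)+\frac{1}{2\pi i}\oint_\Gamma GPQ\,dw.
\label{eq:B2}
\end{equation}

\section{The root of the Hankel determinant}
\label{sec:root}

Let $p_j(w)$ be the orthonormal polynomials for the weight $w^a(1-w)^b$ on $[0,1]$, with $p_j(0)>0$. They are the Jacobi polynomials $P_j^{(a,b)}(1-2w)$ times a factor asymptotic to $\sqrt{2j}$. We need three known facts.

First, $p_j$ grows at most like a power of $j$ on $[0,1]$\cite{S75}, so that the maximum principle gives
\begin{equation}
|p_j(w)|\leq K(j+1)^K|t|^{-j}.
\label{eq:BW}
\end{equation}
Second, multiplication by $w$ is represented by a tridiagonal matrix $\mathsf{W}$ whose diagonal and off--diagonal elements tend to $1/2$ and $-1/4$, respectively\cite{S75}. Third, the uniform Bessel approximation of Elliott\cite{E71} gives $P_j^{(a,b)}(\cosh\theta)\sim(\theta/2)^{-a}I_a\left([j+(a+b+1)/2]\theta\right)$, and hence
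\begin{equation}
p_j(w)=\frac{e^{j\theta}}{\sqrt{\pi\theta}\,(\theta/2)^a}[1+o(1)],
\label{eq:Elliott}
\end{equation}
when $\theta\to0$ and $j\theta\to\infty$ in a closed subsector of $\mathrm{Re}\,\theta>0$.

The curve $\Gamma$ consists of parts of the sides of $S$, possibly an arc $|\xi|=n$, and a segment of the line
\begin{equation}
\xi=\xi_n-i\tau/\kappa,
\label{eq:line}
\end{equation}
on which $\tau$ increases with the orientation. On the first two parts $|t|^{-n}\leq K$. On the line $|\xi|\geq\ell/|\kappa|$, so that
\begin{equation}
e^{2\kappa\xi}t^{-2n}=e^{\Phi(\xi)+o(1)},\qquad\Phi(\xi)=2\kappa\xi+4n\xi^{-\alpha}.
\end{equation}
The function $\Phi$ has a saddle point at $\xi_n$, with $\Phi(\xi_n)=\Phi_n$, and
\begin{equation}
\Phi=\Phi_n-\frac{(\alpha+1)\tau^2}{\kappa\xi_n}+O(|\tau|^3/\ell^2)
\label{eq:saddle}
\end{equation}
for $|\tau|\leq c\ell$.

This saddle point dominates the whole line. In fact, $\mathrm{Re}(\kappa\xi)$ is constant on the line, whereas $\mathrm{Re}\,\xi^{-\alpha}$ is positive in $S$ and tends to zero on its sides and at infinity. At a critical point $\kappa\xi^{\alpha+1}$ is real. Both $\arg\kappa+\arg\xi$ and $\alpha\arg\xi$ lie in $(-\pi/2,\pi/2)$, so their sum must vanish and $\xi=\xi_n$. The line is independent of $n$ in the variable $\xi/|\xi_n|$, and consequently
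\begin{equation}
\mathrm{Re}\,\Phi\leq\mathrm{Re}\,\Phi_n-c\min(\tau^2/\ell,\ell).
\label{eq:descent}
\end{equation}
In particular $|t|^{-n}=e^{o(n)}$ on all of $\Gamma$.

We now remove the poles, as one does for rational perturbations of Markov functions\cite{G75}. Let $Z(w)=\prod_i(1-w/w_i)$. Let $L_i$ be the multiple of $T_n(1-2w)Z(w)/(w-w_i)$ with $L_i(w_i)=1$, where $T_n$ is the Chebyshev polynomial. The $L_i$, together with $Zp_0,\ldots,Zp_{n-1}$, form a basis of the polynomials of degree less than $D$ that depends analytically on $\epsilon$.

Since $|T_n(1-2w_i)|\geq e^{cn}$, we have $L_i=O(e^{-cn})$ on $\Gamma$. By (\ref{eq:B2}), $B(L_i,L_j)=A_i\delta_{ij}+O(e^{-cn})$ and $B(L_i,Zp_j)=O(e^{-cn})$. Taking the Schur complement we find that the roots of $H_D^d$ in the disc are those of $\det\mathsf{M}$, with the same multiplicities, where
\begin{equation}
\mathsf{M}=\mathsf{T}_n+\frac{1}{2\pi i}\oint_\Gamma(G-G_*)Z^2\,\mathbf{p}\mathbf{p}^T\,dw+o(1).
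\label{eq:M}
\end{equation}
Here $\mathbf{p}=(p_0,\ldots,p_{n-1})^T$, matrix errors are measured in the operator norm, and
\begin{equation}
(\mathsf{T}_n)_{ij}=\int_0^1q\,p_ip_j\,w^a(1-w)^b\,dw,\qquad q=Z_*^2h.
\end{equation}
To obtain $\mathsf{T}_n$ we collapsed the integral of $G_*$ onto $[0,1]$ and used $Z=Z_*+O(\delta)$ there.

The function $q$ is continuous, has no zeros on $[0,1]$ and satisfies $q(0)=h(0)$. It follows that $\|\mathsf{T}_n^{-1}\|$ is bounded for large $n$. This is the mechanism of Magnus\cite{M87}, and we include a short proof. Note that $\mathsf{T}_n$ is the leading $n\times n$ block of $q(\mathsf{W})$. Suppose that $\mathsf{T}_n\mathbf{u}_n\to0$ for unit vectors $\mathbf{u}_n$ along a subsequence. Then
\begin{equation}
\mathbf{u}_n=q(\mathsf{W})^{-1}\,\mathsf{Q}_n\,q(\mathsf{W})\mathbf{u}_n+o(1),
\end{equation}
where $\mathsf{Q}_n$ projects onto the indices $j\geq n$. Both $q$ and $1/q$ are uniform limits of polynomials, which give banded matrices. Up to an arbitrarily small error, $\mathbf{u}_n$ is therefore supported within a bounded distance of $j=n$. After a shift of the index by $n$ a subsequence converges in norm to a unit vector supported on the negative integers. That vector is annihilated by the Toeplitz operator with symbol $q(\sin^2(\phi/2))$. But a Toeplitz operator whose symbol is continuous, has no zeros and has winding number zero is invertible\cite{BS99}. Our symbol is even in $\phi$, so its winding number vanishes and we have a contradiction.

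We turn to the integral in (\ref{eq:M}). The sides and the arc contribute $o(1)$ by (\ref{eq:small}), (\ref{eq:crude}) and (\ref{eq:BW}). The part $|\tau|>\ell^{3/5}$ of the line contributes $O(n^K\exp(-c\ell^{1/5}))$ by (\ref{eq:descent}). On the remaining part $Z\to1$ and $\theta/\theta_n\to1$, where $\theta_n=\theta(\xi_n)\sim2\xi_n^{-\alpha}$. We use (\ref{eq:Elliott}) for $j\geq n/2$. By (\ref{eq:BW}) the other components are negligible, and
\begin{equation}
\mathbf{p}=\frac{\xi^{\alpha(a+1)}t^{-n}}{\sqrt{8\pi}}[\mathbf{e}+o(1)],\qquad e_j=\sqrt{2\theta_n}\,e^{-(n-j)\theta_n}.
\end{equation}
Since $\arg\theta_n\to-\alpha\sigma$, the norm of $\mathbf{e}$ is bounded and $\mathbf{e}^T\mathbf{e}\to1$. We insert (\ref{eq:fine}) and $dw\sim2\alpha\xi^{-2\alpha-1}d\xi$, and evaluate the Gaussian integral that comes from (\ref{eq:saddle}). The integral term of (\ref{eq:M}) becomes
\begin{eqnarray}
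\frac{\alpha\delta\mathcal{N}}{4\pi^2i}\int e^{\Phi}\,\frac{d\xi}{\xi}\;\mathbf{e}\mathbf{e}^T+o(1)
&=&-\frac{\delta\mathcal{N}}{2\pi}\sqrt{\frac{\alpha}{2\pi\Phi_n}}\,e^{\Phi_n}\,\mathbf{e}\mathbf{e}^T+o(1)\nonumber\\
&=&-h(0)\,\omega\,\mathbf{e}\mathbf{e}^T+o(1),
\end{eqnarray}
where $\omega=(-1)^d\delta/\Lambda_D$ and we have used (\ref{eq:h0}). The error terms survive the integration as $o(1)$ because the integral of $|e^\Phi|$ is comparable with the modulus of the integral of $e^\Phi$. A similar rank--one effect occurs when a first zero of an orthogonal polynomial leaves the main support\cite{BL09}.

The ratio of consecutive components of $\mathbf{e}$ tends to one, the last component tends to zero, and those with $j<n/2$ are negligible. Hence $\|\mathsf{W}\mathbf{e}\|\to0$, and the continuity of $q$ at $w=0$ gives $\mathsf{T}_n\mathbf{e}=h(0)\mathbf{e}+o(1)$. It follows that
\begin{equation}
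\mathsf{M}=\mathsf{T}_n\left[1+\mathsf{E}(\omega)-\omega\,\mathbf{e}\mathbf{e}^T\right],
\end{equation}
where $\mathsf{E}$ is analytic in $\omega$ and $\|\mathsf{E}\|\to0$ uniformly for $|\omega|\leq R$. Finally, $\det\mathsf{M}$ equals a nonvanishing factor times
\begin{equation}
1-\omega\,\mathbf{e}^T(1+\mathsf{E})^{-1}\mathbf{e}=1-\omega+o(1).
\end{equation}
By Rouch\'{e}'s theorem this function has exactly one zero in the disc, and that zero tends to $\omega=1$.

\section{Results and discussion}
\label{sec:results}

We have proved the following result.

\textit{Let $\epsilon_*=-\kappa^2/2$ be a simple eigenvalue that satisfies (\ref{eq:wedge}), either in case I with $C=0$ or in case II under conditions (a) and (b). Fix $d\geq0$ and $R>1$. For every sufficiently large $D$ the determinant $H_D^d$ has exactly one root in the disc $|\epsilon-\epsilon_*|\leq R|\Lambda_D|$. This root is simple and
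\begin{equation}
\epsilon^{[D,d]}=\epsilon_*+(-1)^d\Lambda_D[1+o(1)],
\label{eq:main}
\end{equation}
where $\Lambda_D$ is given by (\ref{eq:Lambda}).}

Our first example is the rational double barrier (\ref{eq:rat}). Here the original RPM converges to every bound state and every simple resonance with $-\pi/2<\arg k<0$, without any further hypothesis, and
\begin{equation}
\epsilon^{[D,d]}-\epsilon_*\sim(-1)^d\,\frac{4\kappa\sqrt{2\pi}}{\mathcal{N}}\,(2D\kappa)^{1/4}\exp\left(-4\sqrt{2D\kappa}\right).
\end{equation}
For a sharp resonance the exponent is close to $-4(1-i)\sqrt{Dk}$, so the roots spiral towards the eigenvalue.

For the Gaussian barriers (\ref{eq:gauss}) every simple resonance with $\mathrm{Re}\,\epsilon_*>0$ is covered by some $\alpha>2$. The choice $\alpha=3$, for which $\zeta=3x^2+3x^4+x^6$, covers the bound states and the wedge $-\pi/3<\arg\epsilon<0$. This wedge contains all the complex values tabulated in \cite{F11} once the threshold is subtracted. The limit in (\ref{eq:main}) is the Siegert eigenvalue itself, and not its neighbour of type $b$.

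For a resonance the general rate is
\begin{equation}
\mathrm{Re}\,\Phi_D=2\left(1+\frac1\alpha\right)\left(2\alpha D|k|^\alpha\right)^{1/(\alpha+1)}\cos\frac{\alpha(\pi/2+|\arg k|)}{\alpha+1}.
\end{equation}
At fixed $|k|$ it is greater for narrower resonances. It vanishes at $|\arg k|=\beta$, which is precisely the limit of complex scaling within $S$.

Equation (\ref{eq:main}) also settles the question of the error estimate for these sequences. Since $\Lambda_{D-1}/\Lambda_D\to1$,
\begin{equation}
\frac{\epsilon^{[D,d]}-\epsilon^{[D-1,d]}}{\epsilon^{[D,d]}-\epsilon_*}\to0.
\end{equation}
Thus the comparison of consecutive dimensions underestimates the error by an unbounded factor. The comparison of consecutive values of $d$, on the other hand, is asymptotically exact:
\begin{equation}
\epsilon^{[D,0]}-\epsilon_*\sim\frac12\left(\epsilon^{[D,0]}-\epsilon^{[D,1]}\right).
\end{equation}
For a bound state and real $C>-\kappa$ we have $\Lambda_D>0$, and the roots are real because they are unique in a disc symmetric about the real axis. Therefore $\epsilon^{[D,1]}<\epsilon_*<\epsilon^{[D,0]}$ for all large $D$. This is a short--range counterpart of the bounds in \cite{FMT89}.

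One may ask whether another use of the same Taylor coefficients could converge faster. Let $N=2D+d$, let $\eta\neq0$ be real and as small as we please, and consider
\begin{equation}
\tilde v=v+\eta\,\frac{t^N}{(1+\xi^\alpha)^2}.
\end{equation}
Powers of the conformal variable play the same role in the optimal continuation of Taylor series\cite{CD22}. The added term is real and even, analytic in $S$, and bounded there by $|\eta|\min(1,|\xi|^{-2\alpha})$. It is $O(x^{2N})$ at the origin, so that $v$ and $\tilde v$ share all the coefficients $V_0,\ldots,V_{N-1}$ that enter $H_D^d$.

Let $\tilde y$ be the solution (\ref{eq:Jost}) for $\tilde v$ at the energy $\epsilon_*+\delta$. The estimates (\ref{eq:Jost}) are uniform in $N$. Integration of the derivative of the Wronskian of $\tilde y$ and $\varphi_*$ shows that this energy is an eigenvalue of parity $s$ exactly when
\begin{equation}
\delta\int_0^\infty\tilde y\varphi_*\,dx=\int_0^\infty(\tilde v-v)\,\tilde y\varphi_*\,dx.
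\label{eq:shift}
\end{equation}
We choose a fixed path in $S$ that ends along $\arg\xi=\sigma$ and take $|\delta|\leq|\Lambda_D|$. The first integral tends to $\mathcal{N}$ by dominated convergence.

In the second integral the bounded part of the path contributes $O(e^{-cN})$. On the ray we put $\xi=\rho\,\xi_D$. Sufficiently small values of $\rho$ are negligible because $\mathrm{Re}\,\theta\geq c|\xi|^{-\alpha}$. For the others
\begin{equation}
t^Ne^{-2\kappa\xi}=\exp\left[-2\kappa\xi_D\left(\rho+\frac{\rho^{-\alpha}}{\alpha}\right)+o(1)\right],
\end{equation}
and the function in parentheses has its only minimum at $\rho=1$. Laplace's method, followed by Rouch\'{e}'s theorem applied to (\ref{eq:shift}), shows that the eigenvalue moves to $\tilde\epsilon$, where
\begin{equation}
\tilde\epsilon-\epsilon_*=\frac{\eta}{\mathcal{N}}\,\xi_D^{1-2\alpha}\sqrt{\frac{2\pi}{\alpha\Phi_D}}\;e^{-\Phi_D}[1+o(1)].
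\end{equation}
A rule that receives only $V_0,\ldots,V_{N-1}$ returns the same number for both potentials. For at least one of them its error is therefore no smaller than
\begin{equation}
\frac12|\tilde\epsilon-\epsilon_*|\geq c\,|\eta|\,D^{-2\alpha/(\alpha+1)}|\Lambda_D|.
\end{equation}
The RPM error (\ref{eq:main}) exceeds this unavoidable uncertainty only by a factor $O(D^2)$. In this sense both the power of $D$ and the constant in the exponent are optimal. The limitation does not apply to methods that use further information, such as the closed form of $v$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that roots of the Hankel determinants converge to the Siegert eigenvalues of symmetric short--range potentials, and we have obtained their error with its exponent, prefactor and sign. The proof explains how a local method detects a condition at infinity: the determinant measures the amplitude of the incoming wave at the complex saddle point $\xi_D$. The error formula provides an asymptotically exact estimate and two--sided bounds for the bound states. Its exponent cannot be improved from the same data within the class of potentials considered.

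Some points remain open. For the Gaussian barriers our proof needs the variable $\zeta$ and the constant $C$, and it does not establish the convergence of the unmodified determinants. We have not treated degenerate resonances or classified the other roots of $H_D^d$. Finally, the results are asymptotic. We have carried out no numerical calculations and make no claim about the accuracy at small $D$.

\end{document}
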